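\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,typearea}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{hyperref,thm-restate}

\title{Singular words and maximal semi-regular continuants\\ over arbitrary alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathbb A}
\newcommand{\nats}{\mathbb N}
\newcommand{\ints}{\mathbb Z}
\newcommand{\pv}{\mathbf n}
\newcommand{\eps}{\epsilon}
\newcommand{\Ks}{\dot K}
\newcommand{\Kc}{\dot K^{\circ}}
\newcommand{\M}{\mathcal M}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
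Given integers $2\le a_1<\cdots<a_k$ and multiplicities $n_1,\ldots,n_k$, Ramharter's problem asks which arrangements of these digits maximize the denominator of a semi-regular continued fraction. A maximizing arrangement satisfies a lexicographic condition, and the words satisfying it are called singular. De Luca, Edson and Zamboni proved that for $k\le3$ there is a single singular arrangement up to reversal, and that this fails for $k=4$. We treat every $k$. We show that the singular arrangements are the tours of a graph built from a discrete interval exchange, and we count them by a product of binomial coefficients. Their number can be exponential in the length of the word, already for $k=4$. We then prove that, up to reversal, all maximizing arrangements lie in an explicit set of at most $2^{\lfloor k/2\rfloor-1}$ words, which does not depend on the values of the digits. This bound is optimal for every $k\ge2$. We obtain the corresponding optimal bound for the cyclic continuant, whose maximizing arrangement turns out to be unique up to reversal on at most four letters.

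\medskip
\textbf{Keywords:} Continuants, semi-regular continued fractions, singular words, discrete interval exchanges.

\medskip
\textbf{MSC[2020]:} 11J70, 68R15, 37B10.
\end{abstract}

\section{Introduction}

Let $x=x_1\cdots x_n$ be a word whose letters are integers greater than $1$. Its semi-regular continuant $\Ks(x)$ is the denominator of
\[[x]=\cfrac{1}{x_1-\cfrac{1}{\ddots-\cfrac{1}{x_n}}}.\]
It satisfies $\Ks(x_1\cdots x_n)=x_n\Ks(x_1\cdots x_{n-1})-\Ks(x_1\cdots x_{n-2})$, and it takes the same value on $x$ and on the reversal $\overline x$. Fix digits $2\le a_1<\cdots<a_k$ and a vector $\pv=(n_1,\ldots,n_k)$ of positive integers with sum $n$. We ask for the words which maximize $\Ks$ among those of Parikh vector $\pv$, that is, those containing $n_i$ copies of each $a_i$.

Questions of this kind were first studied by T.S.~Motzkin and E.G.~Straus \cite{MS}. G.~Ramharter \cite{Ram83} found the arrangements which minimize $\Ks$, as well as both extremal arrangements for the regular continuant. For the maximum of $\Ks$ he isolated a necessary condition. Order words lexicographically, with the convention that a word is smaller than its proper prefixes. A word $x$ is \emph{singular} if
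\[v<\overline v\iff w<u\qquad\text{whenever } x=\overline uvw,\ v\ne\overline v,\ u\ne w.\]
Every maximizing arrangement is singular. Ramharter conjectured that each Parikh vector has only one singular word up to reversal, so that the maximizing arrangement would be unique and independent of the digits. He proved this for $k=2$ and for $\pv=(1,\ldots,1)$ \cite{Ram83,Ram05}.

The main theorem of A.~De Luca, M.~Edson and L.Q.~Zamboni \cite{DEZ} establishes the conjecture for $k=3$. They also showed that $\pv=(1,2,1,2)$ has two singular words, either of which can be the maximum, depending on the digits. Later De Luca and Zamboni \cite{DZ} studied the cyclic version of the problem, and gave an algorithm of Euclidean type which constructs all singular words, cyclic or linear, with a given Parikh vector. The maximum can then be found by going through the list. We determine the length of this list, and we show that only a bounded part of it is relevant.

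Our statements involve a tree attached to $\pv$. Cut $\{1,\ldots,n+1\}$ into consecutive blocks of sizes $n_1,\ldots,n_k,1$, labelled $a_1,\ldots,a_k,\infty$. Let $T$ be the permutation which puts the blocks in the opposite order and preserves the order inside each block. Every cycle of $T$ spells a cyclic word. The cycles which spell the same word form a \emph{cylinder} $C$, and their number is its \emph{height} $h(C)$. Join two distinct cylinders when they contain consecutive integers. The resulting graph is a tree with at most $\lfloor k/2\rfloor$ edges (Proposition~\ref{tree}). We root it at the cylinder $C_0$ containing $n+1$, which has height $1$. We write $d(C)$ for the degree of $C$ and $C^-$ for its parent.

\begin{restatable}{mainthm}{countthm}\label{count}
Up to reversal, the number of singular words with Parikh vector $\pv$ is
\[\prod_{C\ne C_0}\binom{h(C^-)+h(C)-1}{h(C)}.\]
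In particular, there is only one if and only if every cylinder which has a child has height $1$.
\end{restatable}

The words themselves are described in Theorem~\ref{class}. For $k\le3$ the tree has at most one edge, and we recover the theorem of \cite{DEZ}. For $\pv=(1,\ldots,1)$ all heights are $1$, and we recover that of \cite{Ram05}. On the other hand, the vector $(1,h,h,h)$ has $\binom{2h-1}{h}$ singular words. So the singular condition leaves exponentially many candidates already on four letters. Our main result removes all but boundedly many of them.

\begin{restatable}{mainthm}{maxthm}\label{max}
Let $k\ge2$. There is an explicit set $\M(\pv)$ of words, depending only on $\pv$, with
\[|\M(\pv)|=\prod_{h(C)\ge2}d(C)\le 2^{\lfloor k/2\rfloor-1},\]
such that for all digits $2\le a_1<\cdots<a_k$, every arrangement maximizing $\Ks$ belongs to $\M(\pv)$ up to reversal.
\end{restatable}

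Thus on four or five letters it suffices to compare two words, however long they are. In general all maximizing arrangements can be found in $O(2^{k/2}n)$ arithmetic operations. The bound cannot be lowered.

\begin{restatable}{mainthm}{sharpthm}\label{sharp}
For every $k\ge2$ there is a vector $\pv$ with $|\M(\pv)|=2^{\lfloor k/2\rfloor-1}$ such that each word of $\M(\pv)$ is, for suitable integer digits, the only maximizing arrangement up to reversal.
\end{restatable}

The cyclic continuant $\Kc(x)=\Ks(x_1\cdots x_n)-\Ks(x_2\cdots x_{n-1})$ is defined on cyclic words. Its maximizing arrangement is unique on two letters, while on three letters there may already be several singular cyclic words \cite{DZ}. The same method gives the following.

\begin{restatable}{mainthm}{cyclicthm}\label{cyclic}
Let $k\ge3$. Up to reversal, the cyclic words with Parikh vector $\pv$ which maximize $\Kc$ lie in an explicit set of at most $2^{\lfloor(k-1)/2\rfloor-1}$ words, depending only on $\pv$. This bound is optimal for every $k$. In particular, for $k\le4$ the maximizing cyclic arrangement is unique up to reversal and independent of the digits.
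\end{restatable}

Several ingredients come from earlier work. Infinite singular words were related to symmetric interval exchanges in \cite{DEZ}, and the treatment of linear words through cyclic ones follows \cite{DZ}. Discrete interval exchanges were studied in \cite{FZ13}, and the bound on the number of their cylinders appears in \cite{FZ26}. Our tree is the discrete form of the tree of cylinders of a hyperelliptic translation surface \cite{KZ,Lin}; we include a short combinatorial proof. Lemma~\ref{exchange} is a form of the classical comparison between hyperbolic matrices with crossing and with parallel axes (see for instance \cite{PS}). The idea of patching the cycles of an optimal assignment into one tour goes back to Gilmore and Gomory \cite{GG}.

\section{Preliminaries}

From now on $\A=\{a_1<\cdots<a_m\}$ with $m\ge2$, and we consider cyclic words containing $n_i\ge1$ copies of each $a_i$. Their length is $N=n_1+\cdots+n_m$. In the \emph{cyclic case} $m=k$. In the \emph{linear case} $m=k+1$, $a_m=\infty$ and $n_m=1$, and a linear word $x$ is identified with the cyclic word $x\infty$. We write $u^\nats=uuu\cdots$.

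Following \cite{DZ}, a cyclic word $\omega$ is \emph{singular} if $u<\overline u\iff v<\overline v$ for every factorization $\omega=uv$ into two non-palindromes. This agrees with the linear notion. Indeed, the factorizations of $x\infty$ are $v\cdot w\infty\overline u$ with $x=\overline uvw$. The word $w\infty\overline u$ is a palindrome exactly when $u=w$, and it is smaller than its reversal exactly when $w<u$.

Write $\omega=(x_t)_{t\in\ints/N\ints}$. The \emph{cut} $t$ lies between $x_{t-1}$ and $x_t$. Its \emph{future} is $f_t=x_tx_{t+1}\cdots$ and its \emph{past} is $g_t=x_{t-1}x_{t-2}\cdots$.

\begin{lemma}\label{cuts}
If $\omega$ is singular, then
\begin{equation}\label{star}
g_s<f_t\iff g_t<f_s\qquad\text{for all cuts }s,t.
\end{equation}
If $\omega$ is not singular, there are cuts $s,t$ with $f_s<g_t$ and $f_t>g_s$.
\end{lemma}
\begin{proof}
For $s\ne t$ write $\omega=uv$, where $u$ runs from $s$ to $t$. Then $f_s=uf_t$, $g_t=\overline ug_s$, $f_t=vf_s$ and $g_s=\overline vg_t$. If $u$ or $v$ is a palindrome, then $f_s$ compares with $g_t$ as $f_t$ does with $g_s$. Otherwise the two comparisons are those of $u$ with $\overline u$ and of $v$ with $\overline v$.
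\end{proof}

Now let the finite letters be integers greater than $1$. Put $\varphi_a(z)=1/(a-z)$ and $\varphi_\infty(z)=0$. For $u=u_1\cdots u_j$ put $\varphi_u=\varphi_{u_1}\circ\cdots\circ\varphi_{u_j}$, so that $[u]=\varphi_u(0)<1$. These maps are nondecreasing on $[0,1]$. If $u$ contains a letter greater than $2$, then $\varphi_u$ is a contraction of $[0,1]$, and we let $[u^\nats]<1$ be its fixed point. All the periodic words evaluated below are of this kind. For two such words $f,f'$, or for two finite words of the same length,
\begin{equation}\label{mono}
f<f'\text{ and their common prefix avoids }\infty\quad\Longrightarrow\quad[f]>[f'].
\end{equation}
Indeed, $\varphi_a(z)\ge1/a>\varphi_{a'}(z')$ when $a<a'$ and $z,z'\in[0,1)$, and $\varphi_a$ is strictly increasing for finite $a$.

Define $M$ multiplicatively on words by
\[M(a)=\begin{pmatrix}a&-1\\1&0\end{pmatrix},\qquad M(\infty)=\begin{pmatrix}1&0\\0&0\end{pmatrix}.\]
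Then $\tr M(x)=\Kc(x)$ and $\tr M(x\infty)=\Ks(x)$ when $x$ has finite letters. In both cases we call $\omega$ \emph{maximal} if it maximizes $\tr M(\omega)$ among the cyclic words with the same Parikh vector.

Let $r(z)=(1,z)^{\mathsf T}$ and $l(y)=(1,-y)$. For $y,z\in[0,1]$, the vectors $M(u)r(z)$ and $l(y)M(u)$ are multiples of $r(\varphi_u(z))$ and $l(\varphi_{\overline u}(y))$, with factors at least $1$. Hence $r([u^\nats])$ and $l([\overline u^{\,\nats}])$ are eigenvectors of $M(u)$. Their product is nonzero, so they have the same eigenvalue $\rho(u)\ge1$. The trace of $M(u)$ is $\rho(u)$ if $u$ contains $\infty$, and $\rho(u)+1/\rho(u)$ otherwise. So $\rho$ is defined on cyclic words, and the maximal words are those which maximize $\rho$.

\begin{lemma}[\cite{Ram83,DZ}]\label{maxsing}
Every maximal word is singular.
\end{lemma}
\begin{proof}
The matrix $M(\overline u)$ is the transpose of $M(u)$ conjugated by $\mathrm{diag}(1,-1)$. The lower left and upper right entries of $M(u)$ are $p_u[u]$ and $-p_u[\overline u]$, where $p_u>0$ is the upper left entry. Therefore
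\[\tr M(uv)-\tr M(\overline uv)=p_up_v([u]-[\overline u])([v]-[\overline v]).\]
A non-palindrome containing $\infty$ at most once has no $\infty$ in its common prefix with its reversal. So the claim follows from \eqref{mono}.
\end{proof}

We need a second operation, which involves no reversal. Take two distinct cuts in a finite family of cyclic words. The \emph{exchange} at these cuts joins the past of each to the future of the other. It either merges two words $u,v$ into $uv$, or splits a word $uv$ into $u$ and $v$. Two cuts with futures $f,f'$ and pasts $g,g'$ are \emph{concordant} if $([f]-[f'])([g]-[g'])>0$.

\begin{lemma}\label{exchange}
An exchange at two concordant cuts strictly increases the product of the values of $\rho$ over the family, provided that $u$ and $v$ each contain a letter greater than $2$.
\end{lemma}
\begin{proof}
Put $z_u=[u^\nats]$ and $y_u=[\overline u^{\,\nats}]$, and similarly for $v$. Put $z_1=[(uv)^\nats]$ and $z_2=[(vu)^\nats]$. We have $M(u)r(z_2)=\mu r(z_1)$ and $M(v)r(z_1)=\nu r(z_2)$ with $\mu\nu=\rho(uv)$. Multiplying these relations by $l(y_u)$ and $l(y_v)$ gives
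\[\frac{\rho(uv)}{\rho(u)\rho(v)}=\frac{(1-y_uz_2)(1-y_vz_1)}{(1-y_uz_1)(1-y_vz_2)}=1+\frac{(y_u-y_v)(z_1-z_2)}{(1-y_uz_1)(1-y_vz_2)}.\]
The numbers $z_1-z_2$ and $z_u-z_v$ have the same sign. For if $z_1>z_2$, then $\varphi_u(z_2)=z_1>z_2$ gives $z_u\ge z_1$, and $\varphi_v(z_1)=z_2<z_1$ gives $z_v<z_1$. The case $z_1<z_2$ is symmetric, and $z_1=z_2$ gives $z_u=z_v$.

So $\rho(uv)-\rho(u)\rho(v)$ has the sign of $\Delta=(y_u-y_v)(z_u-z_v)$. The cuts at the beginning of the separate words $u$ and $v$ are concordant when $\Delta>0$. The two cuts of $uv$ have pasts $(\overline v\,\overline u)^\nats$ and $(\overline u\,\overline v)^\nats$, whose values differ with the sign of $y_v-y_u$. They are therefore concordant when $\Delta<0$.
\end{proof}

\section{Cylinders of discrete interval exchanges}

Put $\gamma_i=n_1+\cdots+n_i$, with $\gamma_0=0$, and call $I_i=[\gamma_{i-1},\gamma_i]$ the \emph{block} of $a_i$. On the interior of $I_i$ let $T$ be the translation by $\tau_i=N-\gamma_{i-1}-\gamma_i$. Let $R(p)=N-p$, and let $S$ be the reflection of each block about its midpoint. Then $T=RS$ and $T^{-1}=RTR$. We identify $q\in\{1,\ldots,N\}$ with the \emph{cell} $(q-1,q)$, and we write $c(q)$ for the letter of its block.

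The \emph{itinerary} $c(q)c(Tq)c(T^2q)\cdots$ is purely periodic. It is a nondecreasing function of $q$, since $T$ is increasing on each block. A \emph{band} is a maximal interval of cells with the same itinerary. By periodicity, two cells have the same itinerary if and only if their images under $T$ do. So $T$ permutes the bands, by translations. The itinerary of $Rq$ is $c(T^{-1}q)c(T^{-2}q)\cdots$, so $R$ and $S$ also permute the bands. A \emph{cylinder} is a $T$-orbit of bands, and its \emph{height} is their common length. This agrees with the definition in the introduction.

\begin{lemma}\label{inv}
Every cylinder is invariant under $R$ and $S$.
\end{lemma}
\begin{proof}
If $C$ is a cylinder, so is $RC=SC$, and it has as many bands as $C$ in each block. On an invariant set of bands, $T$ reverses the order of the blocks and keeps the order within each block. The numbers of bands in the blocks therefore determine the itineraries. So $C$ and $RC$ have the same itineraries, and they coincide.
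\end{proof}

A \emph{border} is a common endpoint of two consecutive bands. The map $T$ is a bijection from the borders other than the $\gamma_i$ onto the borders other than the $N-\gamma_i$. It has no periodic border, because consecutive bands have different itineraries. The borders thus fall into $m-1$ \emph{chains}
\[p_0\mapsto p_1\mapsto\cdots\mapsto p_r\qquad(r\ge0),\]
each beginning at some $N-\gamma_j$ and ending at some $\gamma_i$. The bands to the left of the points of a chain lie in a single cylinder, and so do those to the right. If $\sigma$ is a chain, so is $R\sigma$. By Lemma~\ref{inv} it has the same two cylinders as $\sigma$, on the opposite sides. In particular, if $R\sigma=\sigma$, then these two cylinders are equal.

Form a graph on the set of cylinders, with one edge for each pair $\{\sigma,R\sigma\}$ with $\sigma\ne R\sigma$, joining the cylinders on the two sides of $\sigma$.

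\begin{prop}\label{tree}
This graph is a tree with at most $\lfloor(m-1)/2\rfloor$ edges.
\end{prop}
\begin{proof}
The bound is clear. The graph is connected, since consecutive bands lie in equal or adjacent cylinders. We show that every edge $\{\sigma,R\sigma\}$ is a bridge.

Let $Z=\sigma\cup R\sigma$, and assign to each band the parity of the number of points of $Z$ on its left. The reflection $R$ pairs off the points of $Z$. The reflection $S=RT$ pairs off those which are interior to a block, because it too exchanges points of $\sigma$ with points of $R\sigma$. So an even number of points of $Z$ lie between a band $B$ and $RB$, and likewise between $B$ and $SB$. The parity is therefore invariant under $T=RS$, hence constant on cylinders. It changes between consecutive bands exactly at the points of $Z$. Thus $\{\sigma,R\sigma\}$ is the only edge joining cylinders of different parities.
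\end{proof}

\section{Finite singular words}

Let $\eps$ give a sign to each cylinder, and hence to each band. We call $\eps$ \emph{proper} if adjacent cylinders have opposite signs. By Proposition~\ref{tree} there are exactly two proper choices, $\eps$ and $-\eps$. The \emph{marked end} $e(B)$ of a band $B$ is its right endpoint if its sign is $+$, and its left endpoint otherwise. Two distinct bands share their marked end exactly when they are consecutive, with signs $+$ on the left and $-$ on the right.

\begin{defin}
A cyclic sequence of bands $(B_t)_{t\in\ints/N\ints}$ is \emph{$\eps$-admissible} if $e(B_{t+1})=e(TB_t)$ for all $t$, and the number of occurrences of each band equals its length. Its \emph{label} is the cyclic word $(c(B_t))$.
\end{defin}

Note that the label contains $n_i$ copies of $a_i$.

\begin{prop}\label{nec}
A singular cyclic word with $n_i$ copies of each $a_i$ is the label of an $\eps$-admissible sequence, for a proper $\eps$.
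\end{prop}
\begin{proof}
For each cut $t$ put $p_t=\#\{s:g_s<f_t\}$. Suppose $x_t=a_i$, and let
\[j=\#\{s:x_s=a_i,\ g_s<f_{t+1}\}.\]
Sorting the pasts by their first letter gives $p_t=\gamma_{i-1}+j$. By \eqref{star} we have $p_{t+1}=\#\{s:g_{t+1}<f_s\}$, and $g_{t+1}$ begins with $a_i$. This set contains every $s$ with $x_s>a_i$ and no $s$ with $x_s<a_i$. By \eqref{star} again, it contains exactly $j$ cuts with $x_s=a_i$. So $p_{t+1}=N-\gamma_i+j$, and we have shown that
\begin{equation}\label{orbit}
x_t=a_i\quad\Longrightarrow\quad p_t\in I_i\ \text{ and }\ p_{t+1}=p_t+\tau_i.
\end{equation}

List the cuts as $t(1),\ldots,t(N)$ in nondecreasing order of their futures, and put $\alpha(q)=p_{t(q)}$. Then $\alpha$ is nondecreasing and $x_{t(q)}=c(q)$. Define $\beta(Tq)=\alpha(q)+\tau_i$ when $c(q)=a_i$. The function $\beta$ is nondecreasing on the cells of each $RI_i$, where it takes values in $RI_i$. So it is nondecreasing throughout. By \eqref{orbit} it has the same multiset of values as $\alpha$. Hence $\beta=\alpha$, that is,
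\begin{equation}\label{equiv}
\alpha(Tq)-Tq=\alpha(q)-q.
\end{equation}
The smallest interval containing the cell $q$ and the point $\alpha(q)$ lies in one block. By \eqref{equiv}, $T$ translates it onto the corresponding interval for $Tq$. All its cells thus have the same itinerary, and $\alpha(q)$ lies in the closure of the band of $q$.

Suppose first that some $p_t$ is interior to a band $B$. By \eqref{orbit}, $p_{t+j}$ is then interior to $T^jB$ for all $j$. Since the closure of every band contains a value of $\alpha$, there is only one cylinder. The word is then the label of the admissible sequence $B,TB,T^2B,\ldots$

We may now assume that every $p_t$ is an endpoint of a band. We claim that $\alpha$ is constant on each band $[b,b+h]$. Otherwise it equals $b$ on the first $j$ cells of the band and $b+h$ on the others, where $0<j<h$. Let $g_s$ be the $(b+1)$-st smallest past, counted with multiplicity. Then $g_s<f_t$ if and only if $p_t>b$, and this holds for exactly $N-b-j$ cuts $t$. By \eqref{star} we get $p_s=N-b-j$. This point is interior to the band $R[b,b+h]$, a contradiction.

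So $\alpha$ selects one end of each band, and by \eqref{equiv} it selects the same side throughout a cylinder. This defines $\eps$. For $t=t(q)$, let $B_t$ be the band of $q$. Then $c(B_t)=x_t$ and $e(B_t)=p_t$, so $(B_t)$ is $\eps$-admissible by \eqref{orbit}. This sequence visits every cylinder, and it only moves between adjacent cylinders of opposite signs. It must cross every edge of the tree, so $\eps$ is proper.
\end{proof}

\begin{prop}\label{suff}
The label of an $\eps$-admissible sequence is singular, and its reversal is the label of a $(-\eps)$-admissible sequence.
\end{prop}
\begin{proof}
Let $e'(B)$ be the point of $B$ at distance $1/4$ from $e(B)$. By Lemma~\ref{inv}, the point $N-e'(B')$ lies in $RB'$ at distance $1/4$ from the \emph{unmarked} end. Such a point is never equal to $e'(B)$. Nor does it lie between the points $e'$ of two bands which share their marked end. So the sign of $e'(B)+e'(B')-N$ is nonzero, and it depends only on $e(B)$ and $e(B')$. Let $\theta(s,t)=\theta(t,s)$ be this sign for $B=B_s$ and $B'=B_t$.

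Suppose $\theta(s,t)<0$. Then $e'(B_s)<N-e'(TB_{t-1})$. The latter point lies in $RTB_{t-1}=SB_{t-1}$, so $x_s\le x_{t-1}$. If these letters are equal, then
\[e'(TB_s)+e'(B_{t-1})=e'(B_s)+e'(TB_{t-1}),\]
whence $\theta(s+1,t-1)<0$. By iteration, $f_s\le g_t$. In the same way $\theta(s,t)>0$ implies $f_s\ge g_t$. As $\theta$ is symmetric, the label is singular by Lemma~\ref{cuts}.

The marked end of $RB$ for $-\eps$ is $N-e(B)$. Since $SB_{t-1}=RTB_{t-1}$ and $TSB_t=RB_t$, the sequence $(SB_{-t})$ is $(-\eps)$-admissible. Its label is the reversed word.
\end{proof}

Fix a proper $\eps$. We now turn admissible sequences into walks. Regard each cylinder as a directed cycle whose edges are its bands: the edge $B$ carries the letter $c(B)$ and is followed by the edge $TB$. Call a chain \emph{active} if its left cylinder has sign $+$ and its right cylinder has sign $-$. Each edge of the tree has exactly one active chain. For each active chain, identify the initial vertices of the two bands which meet at its last point, and call the resulting vertex a \emph{junction}. We obtain a labelled graph $G$.

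Since a band has only one marked end, each vertex of $G$ lies on at most two cycles. So $G$ consists of cycles glued along the tree, and the cycle $C$ carries $d(C)$ distinct junctions. A \emph{tour} is a closed walk in $G$ which uses each edge of each cycle $C$ exactly $h(C)$ times.

\begin{thm}\label{class}
A cyclic word with $n_i$ copies of each $a_i$ is singular if and only if it, or its reversal, is the label of a tour.
\end{thm}
\begin{proof}
A tour is an $\eps$-admissible sequence. By Propositions~\ref{nec} and~\ref{suff}, it remains to turn an $\eps$-admissible sequence into a tour with the same label.

Such a sequence can change cylinder at any point of an active chain $p_0,\ldots,p_r$, whereas a tour can do so only at $p_r$. The sequence meets this chain in runs $B_t,\ldots,B_{t+r}$ with marked ends $p_0,\ldots,p_r$. In each run, replace $B_t,\ldots,B_{t+r-1}$ by $TB_{t-1},\ldots,T^rB_{t-1}$. The band $B_{t-1}$ is not itself replaced, because $p_0$ begins its chain. The label does not change, because the two bands at $p_j$ lie in the same block for $j<r$. The result is a closed walk in $G$. Each band affected by the replacement now occurs as often as an unaffected band of the same cylinder, so this walk is a tour.
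\end{proof}

\begin{lemma}\label{junction}
Consider a junction, with its positive and its negative cycle.
\begin{enumerate}
\item The outgoing edge on the positive cycle has a smaller letter than the outgoing edge on the negative cycle.
\item Take two backward walks from the junction, starting with the incoming edges on the positive and on the negative cycle. They read a common word without $\infty$, after which the first walk reads a larger letter than the second.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p_0=N-\gamma_j,\ldots,p_r=\gamma_i$ be the active chain. The outgoing letters are $a_i$ and $a_{i+1}$. The backward walks first run through the bands to the left, respectively to the right, of $p_{r-1},\ldots,p_0$. They have no choice, since the initial vertices of these bands are not junctions. Each letter read so far is carried by two bands, so it is not $\infty$. The bands to the left and right of $p_0$ lie in $RI_{j+1}$ and $RI_j$, so the next letters are $a_{j+1}$ and $a_j$.
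\end{proof}

\countthm*
\begin{proof}
We are in the linear case. A tour uses the edge $\infty$ once, and we start reading just after it. By Lemma~\ref{junction}, different tours have different labels.

Let $C\ne C_0$ be a leaf. Deleting the edges of $C$ from a tour leaves a tour of the graph without $C$, which passes $h(C^-)$ times through the deleted junction. The original tour is recovered by distributing $h(C)$ turns around $C$ among these passages. Every distribution is possible, and there are $\binom{h(C^-)+h(C)-1}{h(C)}$ of them. Removing the leaves one at a time, we find that the number of tours is the stated product.

If the tree has one vertex, we are done by Theorem~\ref{class}. Otherwise let $y\infty$ be the word of $C_0$, and choose $\eps(C_0)=+$. A tour follows $C_0$ until it first leaves at a junction. So its label satisfies $x\infty>y\infty$, by Lemma~\ref{junction}. The word $\overline x\infty$ is the label of a tour for $-\eps$, and hence $\overline x\infty<y\infty$. Thus exactly one word from each pair $\{x,\overline x\}$ of singular words has been counted.
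\end{proof}

\begin{example}
Take $\pv=(3,7,5)$ on the letters $a<b<c$. The cycles of $T$ are
\[(1,14,5,8,11,2,15,6,9,12,3,16)\quad\text{and}\quad(4,7,10,13).\]
They spell $acbbcacbbca\infty$ and $bbbc$. The junction identifies the initial vertices of the cells $3$ and $4$. The only tour gives $acbbcacbbc\cdot bbbc\cdot a$, which is the reversal of the word found for this vector in \cite{DEZ}.
\end{example}

\begin{example}\label{four}
Take $\pv=(1,h,h',h)$ on the letters $a<b<c<d$. The tree is a path. Its cylinders spell $a\infty$, $bd$ and $c$, and have heights $1$, $h$ and $h'$. Up to reversal, the singular words are the $\binom{h+h'-1}{h'}$ words
\[bc^{j_1}d\;bc^{j_2}d\cdots bc^{j_h}d\;a,\qquad j_1+\cdots+j_h=h',\quad j_i\ge0.\]
\end{example}

\section{Maximizing arrangements}

We now use exchanges to decide which tours can be maximal. An exchange at two cuts located at the same vertex of $G$ turns closed walks into closed walks. Every closed walk contains all the edges of some cycle. Since $\tau_1>0$, it contains a letter other than $a_1$, and so Lemma~\ref{exchange} applies.

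Let $s$ be a cut of a closed walk, located on a cycle $C$. We write $\ell^+(s)$ and $\ell^-(s)$ for the numbers of consecutive edges of $C$ which immediately follow and precede $s$.

\begin{lemma}\label{crit}
Let $s,s'$ be two cuts in a family of closed walks, located at the same vertex of $C$. Assume that the family does not use an edge of $C$ labelled $\infty$ more than once. If
\[\ell^+(s)<\ell^+(s')\quad\text{and}\quad\ell^-(s)>\ell^-(s'),\]
then $s$ and $s'$ are concordant.
\end{lemma}
\begin{proof}
Going forward, the two walks follow $C$ together until they reach a junction, where the walk from $s$ leaves $C$ and the other stays. Going backward, they follow $C$ together until the walk from $s'$ leaves $C$ and the other stays. By hypothesis, neither common part contains $\infty$. By Lemma~\ref{junction}, if $C$ is positive, then both the future and the past of $s$ are larger than those of $s'$. If $C$ is negative, both are smaller. Now apply \eqref{mono}.
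\end{proof}

In particular, a cut at which a walk leaves $C$ is concordant with a cut at which a walk enters $C$ through the same junction. We say that a closed walk \emph{straddles} $C$ if it has an edge on $C$ and an edge off $C$. Its \emph{stretches} on $C$ are then its maximal sequences of consecutive edges of $C$.

In the next two lemmas, $W$ is a tour whose label is maximal.

\begin{lemma}\label{split}
Suppose that two concordant cuts of $W$, located at the same vertex, split $W$ into closed walks $U$ and $V$. Then no cycle is straddled by both $U$ and $V$.
\end{lemma}
\begin{proof}
Suppose that both straddle $C$. We shall find a cut of $U$ and a cut of $V$ which are concordant. The exchange at these cuts gives a single word $W'$ with the Parikh vector of $W$. By Lemma~\ref{exchange} we then have $\rho(W')>\rho(U)\rho(V)>\rho(W)$, a contradiction.

A closed walk which leaves $C$ at a junction must come back through the same junction. Let $J_U$ and $J_V$ be the nonempty sets of junctions at which $U$ and $V$ enter and leave $C$. If they have a common element, take a cut where $V$ leaves $C$ and a cut where $U$ enters $C$ at this junction.

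Otherwise there are $p\in J_U$ and $p'\in J_V$ such that the path along $C$ from $p$ to $p'$ has no point of $J_U\cup J_V$ in its interior. Let $\delta$ be the length of this path. Let $s'$ be a cut where $U$ enters $C$ at $p$. Then $\ell^-(s')=0$ and $\ell^+(s')>\delta$. Let $s$ be a cut of $V$ lying $\delta$ steps before an exit from $C$ at $p'$. It is located at $p$, with $\ell^-(s)>0$ and $\ell^+(s)=\delta$. These cuts are concordant by Lemma~\ref{crit}.
\end{proof}

\begin{lemma}\label{convex}
At most one stretch of $W$ on a given cycle $C$ contains a full turn around $C$.
\end{lemma}
\begin{proof}
Otherwise $W=XPYQ$, where $P$ and $Q$ are full turns around $C$, and each of $X$ and $Y$ contains an edge off $C$. Then $h(C)\ge2$, so $C$ does not carry $\infty$. Take two copies of $W$, with the cuts
\[XP\,|\,YQ\qquad\text{and}\qquad X\,|\,PYQ.\]
These cuts are concordant by Lemma~\ref{crit}. The exchange produces the closed walk
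\[YQ\,|\,XPPY\,|\,QX,\]
in which the two indicated cuts are again concordant by Lemma~\ref{crit}. A second exchange produces $XPPY$ and $XYQQ$. By Lemma~\ref{exchange},
\[\rho(XPPY)\,\rho(XYQQ)>\rho(W)^2.\]
Both words on the left have the Parikh vector of $W$, which contradicts maximality.
\end{proof}

Suppose that the tree has at least one edge. The junctions cut each cycle $C$ into $d(C)$ \emph{arcs}. The closed walk which changes cycle at every junction it meets goes around the tree and uses every arc once. We call it the \emph{basic walk}.

\begin{defin}
A tour is \emph{compact} if it is obtained from the basic walk as follows: for each $C$ with $h(C)\ge2$, choose one arc of $C$, and insert $h(C)-1$ consecutive turns around $C$ at the beginning of that arc. If the tree has no edge, the only tour is also called compact.
\end{defin}

\begin{thm}\label{compact}
Every maximal word is, up to reversal, the label of a compact tour.
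\end{thm}
\begin{proof}
By Lemma~\ref{maxsing} and Theorem~\ref{class}, the word is up to reversal the label of a tour $W$. We may assume that the tree has an edge.

We first show that $W$ crosses each junction only once in each direction. Consider a junction of a cycle $C$, and write $W=U_1V_1\cdots U_jV_j$. Here the $V_i$ are the excursions from this junction into the side containing $C$, and the $U_i$ are the excursions into the other side. Suppose $j\ge2$. The cuts at the two ends of $V_i$ are an entrance to $C$ and an exit from $C$, so they are concordant. They split $W$ into $V_i$ and a walk which straddles $C$. By Lemma~\ref{split}, $V_i$ stays on $C$. Thus $V_1$ and $V_2$ are two stretches which each contain a full turn, contrary to Lemma~\ref{convex}.

Consequently each junction of $C$ is the beginning of exactly one stretch on $C$, and the end of exactly one. Consider an arc of $C$, of length $\delta$, from $p$ to $p'$. We claim that the stretch $I$ beginning at $p$ is the stretch $J$ ending at $p'$. If not, then $I$ continues beyond $p'$, and $J$ begins before $p$. Let $s'$ be the cut at the beginning of $I$, and let $s$ be the cut $\delta$ steps before the end of $J$. Both are located at $p$, and
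\[\ell^+(s)=\delta<\ell^+(s'),\qquad\ell^-(s)>0=\ell^-(s').\]
So they are concordant. They split $W$ into two walks, each of which begins with an edge of $C$. Each also leaves $C$, because $I\ne J$. This contradicts Lemma~\ref{split}.

Hence the stretches on $C$ correspond to its arcs, and each consists of its arc preceded by some number of full turns. There are $h(C)-1$ such turns in all. By Lemma~\ref{convex} they belong to a single stretch, so $W$ is compact.
\end{proof}

\maxthm*
\begin{proof}
Let $\M(\pv)$ be the set of words $x$ such that $x\infty$ is the label of a compact tour. It contains every maximizing arrangement up to reversal, by Theorem~\ref{compact}. Different choices of arcs give different tours, hence different labels, and the formula for $|\M(\pv)|$ follows. If the tree has no edge, then $|\M(\pv)|=1$. If it has $E\ge1$ edges, then
\begin{equation}\label{deg}
\prod_Cd(C)\le\prod_C2^{d(C)-1}=2^{2E-(E+1)}=2^{E-1}.
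\end{equation}
Finally, $E\le\lfloor k/2\rfloor$ by Proposition~\ref{tree} with $m=k+1$.
\end{proof}

The proof yields the following procedure.
\begin{enumerate}
\item Follow the points $\gamma_i$ backward under $T$ to obtain the chains, and from them the bands and the graph $G$.
\item For each choice of arcs, write down the compact tour and compute its continuant.
\item Keep the words of largest continuant, together with their reversals.
\end{enumerate}
The first step takes $O(n)$ operations, and so does each choice in the second step.

\begin{example}
In Example~\ref{four}, the set $\M(\pv)$ consists of
\[bc^{h'}d\,(bd)^{h-1}a\qquad\text{and}\qquad(bd)^{h-1}\,bc^{h'}d\,a.\]
For $h=h'=2$ and digits $2,3,4,5$, these words have continuants $4481$ and $4477$. The remaining singular word $bcdbcda$ has continuant $4462$.
\end{example}

We turn to the optimality of the bound. The family used below extends the example $(1,2,1,2)$ of \cite{DEZ}.

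\sharpthm*
\begin{proof}
Let $r=\lfloor k/2\rfloor$. We may assume $r\ge2$. Name the letters
\[b_0<b_1<\cdots<b_r\le c_r<\cdots<c_1<c_0=\infty,\]
where $b_r=c_r$ exactly when $k$ is even. Let $b_0,b_r,c_r,c_0$ occur once, and all the other letters twice. Then $T$ swaps the blocks of $b_j$ and $c_j$. The tree is a path $C_0,\ldots,C_r$ with heights $1,2,\ldots,2,1$, so $|\M(\pv)|=2^{r-1}$.

Put $(u_j,w_j)=(b_j,c_j)$ for odd $j$, and $(u_j,w_j)=(c_j,b_j)$ for even $j$. With $\eps(C_0)=+$, the junctions identify the initial vertices of the edges $w_j$ and $u_{j+1}$. The basic walk reads
\[u_1u_2\cdots u_r\,w_r\cdots w_1w_0\,\infty,\]
where $u_rw_r$ stands for a single letter if $k$ is even. The words of $\M(\pv)$ arise by making, for each $1\le j<r$, one of the two replacements
\[u_j\to u_jw_ju_j\quad\text{(early)},\qquad w_j\to w_ju_jw_j\quad\text{(late)}.\]
All these words have the same multiset of factors of length $2$.

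Give each finite letter $a$ the value $\lambda/a^*$, where the $a^*$ are fixed positive rationals decreasing with $a$, and put $\infty^*=0$. We let $\lambda$ tend to infinity through values which make all the digits integers. Put $\xi_i=1/(x_ix_{i+1})$. By the recurrence for $\Ks$, the quotient $\Ks(x)/(x_1\cdots x_n)$ is the sum of $\prod_{i\in J}(-\xi_i)$ over the sets $J\subseteq\{1,\ldots,n-1\}$ with no two consecutive elements. Hence
\[\frac{\Ks(x)}{x_1\cdots x_n}=1-\sum\xi_i+\frac12\Bigl(\sum\xi_i\Bigr)^2-\frac12\sum\xi_i^2-\lambda^{-4}\Phi(x)+O(\lambda^{-6}),\]
where
\[\Phi(x)=\sum_{i=1}^nx_{i-1}^*(x_i^*)^2x_{i+1}^*,\qquad x_0=x_{n+1}=\infty.\]
The first four terms are constant on $\M(\pv)$. By Theorem~\ref{max}, it suffices to choose the $a^*$ so that a prescribed word is the only minimum of $\Phi$ on $\M(\pv)$.

For $0\le j<r$ put $D_j=|u_j^*-w_{j+1}^*|$ and $E_j=|w_j^*-u_{j+1}^*|$. A replacement does not change the letters adjacent to any other position, so the effects of the replacements on $\Phi$ add up. The early replacement at $j$ increases $\Phi$ by
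\[(u_j^*)^2\Bigl(2(w_j^*)^2-(u_{j-1}^*-w_j^*)(u_{j+1}^*-w_j^*)\Bigr)=2(u_j^*w_j^*)^2+(u_j^*)^2D_{j-1}E_j,\]
because $w_j$ lies between $u_{j-1}$ and $u_{j+1}$. Similarly, the late replacement increases $\Phi$ by $2(u_j^*w_j^*)^2+(w_j^*)^2E_{j-1}D_j$. Put $\kappa_j=D_j/E_j$. The early replacement is strictly better if $\kappa_j/\kappa_{j-1}>(u_j^*/w_j^*)^2$, and the late one is strictly better if the opposite inequality holds.

The numbers $D_j$ and $E_j$, together with $b_r^*-c_r^*$ when $k$ is odd, are the successive differences of the increasing sequence $0=c_0^*,c_1^*,\ldots,b_1^*,b_0^*$. So we may prescribe them freely. Take $D_0=E_0=1$. For $1\le j<r$, take $\kappa_j=2\kappa_{j-1}$ if the prescribed word is early at $j$, and $\kappa_j=\kappa_{j-1}/2$ otherwise. Set $E_j=\eta$ and $D_j=\kappa_j\eta$, and set $b_r^*-c_r^*=\eta$ if $k$ is odd. As $\eta\to0$, the numbers $u_j^*$ and $w_j^*$ tend to $1$ for all $j\ge1$. So for a small rational $\eta>0$, the prescribed word is the only minimum of $\Phi$.
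\end{proof}

\cyclicthm*
\begin{proof}
Apply Theorem~\ref{compact} with $m=k$. By \eqref{deg} and Proposition~\ref{tree}, there are at most $2^{\lfloor(k-1)/2\rfloor-1}$ compact tours. This number is $1$ for $k=3$ and $k=4$.

For optimality, take the vector of Theorem~\ref{sharp} on $k-1$ letters, and add one occurrence of a larger digit $t$. As $t\to\infty$ we have $\Kc(xt)=t\Ks(x)+O(1)$. So if $x$ is the only maximizing arrangement for $\Ks$ up to reversal, then for large $t$ the same is true of $xt$ for $\Kc$. This gives $2^{\lfloor(k-1)/2\rfloor-1}$ cyclic words, distinct up to reversal, each of which is maximal for suitable digits.
\end{proof}

\begin{rem}
We do not claim that, for every $\pv$, each word of $\M(\pv)$ is maximal for some digits. The criterion of Theorem~\ref{count} is necessary and sufficient for the uniqueness of the singular word. For the maximizing arrangement to be independent of the digits, we have only proved it sufficient. We also leave open whether the best word of $\M(\pv)$ can be selected in time polynomial in $k$.
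\end{rem}

\end{document}
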